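# The regularized MLE in the highest dimensional blockmodel: a short consistency proof and a necessary correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rohe, Qin and Fan state that their regularized maximum likelihood estimator misclusters a vanishing fraction of nodes, even when the number of blocks is nearly linear in the number of nodes. We show that the statement is false as printed: under its hypotheses the misclustered fraction can tend to 1. We then give a short, self-contained proof of a corrected statement, whose one extra condition is sharp in order. The condition holds automatically if no between-block probability exceeds a constant times the smallest within-block probability. The core of the proof is one application of Bernstein's inequality and a count of badly fitted matrix entries.

## 1. Statement and results

### 1.1 The printed theorem

The nodes $1,\dots,N$ are divided into *blocks* $V_1,\dots,V_K$ of sizes $N_a$, with $s=\min_a N_a$. We assume $K\ge2$, since $K=1$ is trivial. Let $\theta$ be a symmetric matrix, and put $P_{ij}=\theta_{ab}$ for $i\in V_a$, $j\in V_b$, including $i=j$. The edges $A_{ij}$, $i<j$, are independent Bernoulli$(P_{ij})$ variables. Write
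$$M=\sum_{i<j}P_{ij},\qquad \mu=M/N^2 .$$
Let $D(x\|y)$ be the Bernoulli Kullback–Leibler divergence, and let
$$J(x,x')=D\big(x\,\big\|\,\tfrac{x+x'}2\big)+D\big(x'\,\big\|\,\tfrac{x+x'}2\big).$$

The hypotheses of Rohe, Qin and Fan [1] involve a set $Q$ of pairs of distinct blocks and a constant $C>0$. We follow the statements and numbering of the arXiv version.

* **(A1)** $s=\omega(\log^\beta N)$ for some $\beta>4$.
* **(A2)** If $a=b$ or $\{a,b\}\in Q$, then $1/\log N<\theta_{ab}<1-1/\log N$. Otherwise $N^{-2}<\theta_{ab}<\rho$, where $N^{-2}\le\rho=o\big(s/(N\log N)\big)$.
* **(A3)** $|Q|:=\sum_{\{a,b\}\in Q}N_aN_b=o(Ns)$.
* **(A4)** For all $a\ne b$ there is a $c$ with $J(\theta_{ac},\theta_{bc})\ge\gamma:=CK\mu$.

A labelling $z$ of the nodes has *classes* $S_k=\{i:z_i=k\}$. A *planted matrix* with labelling $z$ has the form
$$R_{ij}=t_k\ \text{ if } z_i=z_j=k,\qquad R_{ij}=r\ \text{ if } z_i\neq z_j .$$
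We call $r$ its *background*. Let $\mathcal R$ be the set of planted matrices with at most $K$ classes and entries in $[0,1]$. The regularized MLE $\hat z$ is the labelling of any maximizer over $\mathcal R$ of
$$\ell(R)=\sum_{i<j}\big[A_{ij}\log R_{ij}+(1-A_{ij})\log(1-R_{ij})\big].$$
The number of misclustered nodes is
$$N_e(z)=N-\sum_k\max_a|S_k\cap V_a| .$$
(Requiring a strict majority in each class changes this by a factor of at most 2.)

**Printed theorem** [1, Theorem 3.2]. *Under (A1)–(A4), $N_e(\hat z)=o_p(N)$.*

### 1.2 Previous work

The only proof I know of is the one in [1]. It adapts the argument of Choi, Wolfe and Airoldi [2], who treat the unregularized MLE with $K=O(N^{1/2})$ and $s=\Omega(N/K)$. It uses the method of types and Bernstein's inequality, followed by a node-pairing procedure, a set of triples, and a chain of refined partitions of the node pairs.

Later results on misspecified blockmodel likelihoods [3, 4] concern estimation of the edge probabilities. Results on recovering small communities [5, 6] use other estimators and a common between-block probability.

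The argument in [1] has three gaps.

1. Lemma 6.2 uses $M=\Omega(Ns)$, but (A2) gives only $M=\Omega(Ns/\log N)$.
2. The same lemma treats $D(\theta_{ab}\|\bar r)$ as bounded on $Q$, where $\bar r$ is the mean between-block probability. It can have order $\log N$.
3. The last equality in the proof of Lemma 6.5 needs $s=\Omega(N/K)$. This is assumed in [2] but not in [1].

### 1.3 What is new

The printed theorem cannot be proved verbatim, because Theorem 3 below refutes it. To state what is true, put
$$\mathcal D(R)=\sum_{i,j=1}^N D(P_{ij}\|R_{ij}),\qquad \mathcal D_*=\min_{R\in\mathcal R}\mathcal D(R).$$
Thus $\mathcal D_*$ is the approximation error of the regularized model. Let $n_{\max}(z)$ be the size of the largest class of $z$.

**Theorem 1.** *Assume (A1)–(A4).*

*(i) If $\mathcal D_*=o(M\log K)$, then $N_e(\hat z)=o_p(N)$.*

*(ii) If $K\to\infty$, then, with no further assumption,*
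$$\min\{N_e(\hat z),\,N-n_{\max}(\hat z)\}=o_p(N).$$

Part (ii) says that the estimator can fail only by putting almost all nodes in one class.

The condition in (i) is easy to verify. Let $q=\max_{\{a,b\}\in Q}\theta_{ab}$ and $M_Q=\sum_{\{a,b\}\in Q}N_aN_b\theta_{ab}$, both being $0$ if $Q$ is empty.

**Corollary 2.** *The printed theorem is true if any one of the following holds:*

*(a) $q=O(\min_a\theta_{aa})$;*

*(b) $M=\Omega(N^2/K)$;*

*(c) $M_Q=o(M)$ and $K\ge(\log N)^\alpha$ for some fixed $\alpha>0$.*

Case (a) covers $Q=\emptyset$, and it covers within-block probabilities bounded away from zero. It also covers the optional assumption, mentioned after the theorem in [1], that the probabilities on $Q$ lie below the within-block ones. Case (b) follows from the two estimates $M=\Omega(Ns)$ and $s=\Omega(N/K)$ used in [1]. No case requires balanced blocks or a stronger form of (A3).

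**Theorem 3.** *There are models satisfying (A1)–(A4), with equal blocks of size $s\sim\log^5N$ and with $\mathcal D_*=O(M\log K)$, for which $N_e(\hat z)/N\to1$ in probability.*

So $o$ cannot be replaced by $O$ in Theorem 1(i).

Section 3 replaces the whole proof in [1]. It needs no method of types, pairing, triples or refinements. It settles the case $\mathcal D_*=o(M)$, which includes every model for which the conclusion of Lemma 6.2 of [1] is true. Section 4 is needed only for models in which that lemma is false. The only outside tools are Bernstein's inequality and basic facts about vertices of polytopes.

## 2. Elementary facts

Throughout, $N$ is large and pairs of nodes are ordered unless we write $i<j$.

We have $-x\le(1-x)\log(1-x)\le0$, and $-\log(1-y)\le 2y$ for $y\le\frac12$. Hence
$$x\log\frac xy-x\ \le\ D(x\|y)\ \le\ x\log\frac xy+2y\qquad(0<y\le\tfrac12).\tag{1}$$
In particular, $D(x\|y)\le2y$ when $x\le y\le\frac12$. Expanding the logarithms gives
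$$D(x\|y)+D(x'\|y)=J(x,x')+2D\big(\tfrac{x+x'}2\big\|y\big)\ \ge\ J(x,x').\tag{2}$$
Taking $y=\min\{\max(x,x'),\frac12\}$ shows that $J(x,x')\le3\max(x,x')$. In particular $\gamma\le3$.

Let $B$ be the union of the blocks that occur in a pair of $Q$. The hypotheses have three consequences.

**(F1)** *$N\log^3N=o(M)$ and $\rho=o(\mu)$.* Both follow from $M\ge N(s-1)/(2\log N)$.

**(F2)** *$|B|=o(N)$.* Indeed, $|B|\,s\le2|Q|$.

**(F3)** *If $V_a\neq V_b$ lie outside $B$ and $c$ is as in (A4), then $c\in\{a,b\}$ and $\theta_{cc}\ge\gamma/3$.* Indeed, $\max(\theta_{ac},\theta_{bc})\ge\gamma/3>\rho$, and in rows $a$ and $b$ of $\theta$ only the diagonal entries exceed $\rho$.

## 3. The short proof

### 3.1 The fit nearly minimizes $\mathcal D$

To *clip* a matrix is to move each entry to the nearest point of $[\rho,1-\rho]$. This multiplies each of $R_{ij}$ and $1-R_{ij}$ by at least $1-\rho$. So it lowers $\ell$, and raises $\mathcal D$, by at most $2N^2\rho=o(M)$. For $y\in[\rho,1-\rho]$, both $D(x\|y)$ and $|\operatorname{logit}y|$ are at most $2\log N$.

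**Lemma 4.** *With probability at least $1-N^{-N}$, the clipped version $R$ of every maximizer of $\ell$ satisfies*
$$\mathcal D(R)\le\mathcal D_*+o(M),\qquad \sum_{i,j}R_{ij}\le3M,\tag{3}$$
*where the $o(M)$ term is deterministic.*

*Proof.* There are at most $K^N2^{K+1}\le N^{2N}$ planted matrices $\sigma$ with at most $K$ classes and entries $\pm1$. Put $\tau=3\sqrt{MN\log N}$, so that $\tau\log N=o(M)$ by (F1). For each $\sigma$, Bernstein's inequality gives
$$\Pr\Big(\sum_{i<j}\sigma_{ij}(A_{ij}-P_{ij})>\tau\Big)\le\exp\Big(-\frac{\tau^2}{2M+2\tau/3}\Big)\le N^{-3N}.$$
Assume that none of these events occurs.

For any clipped $R\in\mathcal R$, the matrices $\pm(\operatorname{logit}R_{ij})/(2\log N)$ are convex combinations of such $\sigma$. Hence
$$\Big|\sum_{i<j}(A_{ij}-P_{ij})\operatorname{logit}R_{ij}\Big|\le2\tau\log N=o(M).$$
So replacing $A$ by $P$ changes $\ell(R)$ by $o(M)$. The diagonal terms of $\mathcal D(R)$ total at most $2N\log N=o(M)$. Therefore, uniformly over clipped $R\in\mathcal R$,
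$$-2\ell(R)=\mathcal D(R)+c_P+o(M),$$
where $c_P$ depends only on $P$. Comparing the clipped maximizer of $\ell$ with the clipped minimizer of $\mathcal D$ gives the first inequality in (3).

Before clipping, the fitted parameters are edge densities, so the off-diagonal entries sum to twice the number of edges. Taking $\sigma\equiv1$ shows that this is at most $2(M+\tau)$. Clipping and the diagonal add at most $N^2\rho+N=o(M)$. ∎

The rest of the proof is deterministic. **Fix any sequence of clipped matrices $R\in\mathcal R$ satisfying (3), with labellings $z$.** It suffices to prove the conclusions for $z$.

### 3.2 Misclustered nodes force wrong entries

Call an entry $(i,j)$ *wrong* if $D(P_{ij}\|R_{ij})\ge\gamma/2$. Let $W$ be the number of wrong entries with $i\notin B$.

The next lemma combines inequality (2), which also underlies [2], with the row-counting familiar from spectral clustering [7, 8].

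**Lemma 5.** *If $W=o(N^2/K)$, then $N_e(z)=o(N)$.*

*Proof.* Fix $\varepsilon>0$. Discard the nodes of $B$, the nodes in blocks smaller than $\varepsilon N/K$, and the nodes whose row has at least $\varepsilon N/(2K)$ wrong entries.

Suppose two remaining nodes $i\in V_a$ and $j\in V_b$, with $a\ne b$, share a class. Then rows $i$ and $j$ of $R$ are equal. Take $c\in\{a,b\}$ as in (F3). By (2) and (A4), for every $v\in V_c$ one of the entries $(i,v)$, $(j,v)$ is wrong. The two rows thus contain at least $N_c\ge\varepsilon N/K$ wrong entries, a contradiction.

So the remaining nodes of each class lie in a single block, and $N_e(z)$ is at most the number of discarded nodes:
$$N_e(z)\le|B|+\varepsilon N+\frac{2KW}{\varepsilon N}=\varepsilon N+o(N).\qquad∎$$

**Proof of Theorem 1(i) when $\mathcal D_*=o(M)$.** By (3),
$$W\le2\mathcal D(R)/\gamma=o(M/\gamma)=o(N^2/K).$$
Apply Lemma 5. ∎

### 3.3 The approximation error

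Fix $\delta\in(0,1)$. Take the true blocks as classes, with parameters $\theta_{aa}$ and background $\delta\mu\in[\rho,\frac12]$. Within-block entries contribute nothing to $\mathcal D$. Applying (1) to the others gives
$$\mathcal D_*\le2M_Q\log\frac q{\delta\mu}+2\delta M,\tag{4}$$
where the first term is absent if $Q=\emptyset$. In particular, $\mathcal D_*=o(M)$ whenever $M_Q\log N=o(M)$.

**Proof of Corollary 2 from Theorem 1(i).** With $\theta_{\min}=\min_a\theta_{aa}$, Cauchy–Schwarz gives
$$M\ge\theta_{\min}\sum_a\binom{N_a}2\ge\frac{\theta_{\min}N^2}{4K}.$$
So each of (a) and (b) implies $q=O(K\mu)$, and then $M_Q\le q|Q|=o(K\mu Ns)=o(M)$. Under (c), $q/\mu\le4K\log N\le4K^{1+1/\alpha}$.

In all three cases $M_Q=o(M)$ and $q/\mu\le K^{O(1)}$. Since $\delta$ is arbitrary, (4) gives $\mathcal D_*=o(M\log K)$. ∎

## 4. The rest of Theorem 1

By passing to subsequences, we may assume that $K$ is bounded or that $K\to\infty$. If $K$ is bounded, then $o(M\log K)=o(M)$ and Section 3 applies. So let $K\to\infty$.

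The entries in $B\times B$ may now dominate $\mathcal D(R)$. We cancel them by comparing $R$ with a matrix that equals $R$ on $B\times B$. That matrix may have more than $K$ classes, but the next lemma shows that this does not matter. Its proof is Carathéodory's support reduction, familiar from mixture likelihoods [9], followed by random rounding.

**Lemma 6.** *Every planted matrix $R'$ with entries in $[\rho,1-\rho]$ and any number of classes satisfies $\mathcal D_*\le\mathcal D(R')+2N\log N$.*

*Proof.* Let $R'$ have nonempty classes $S'_k$, parameters $t'_k$ and background $r'$. Put
$$n_{ak}=|V_a\cap S'_k|,\qquad w_k(a,b)=D(\theta_{ab}\|r')-D(\theta_{ab}\|t'_k),$$
and define the *gain* of class $k$ as $g_k=\sum_{a,b}n_{ak}n_{bk}w_k(a,b)$. Then
$$\mathcal D(R')=\sum_{i,j}D(P_{ij}\|r')-\sum_kg_k .$$
Replacing $t'_k$ by $r'$ whenever $g_k<0$ only lowers $\mathcal D(R')$. So we may assume that all $g_k\ge0$.

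The polytope
$$\Big\{\lambda\ge0:\ \sum_k\lambda_kn_{ak}=N_a\ \text{ for }a=1,\dots,K\Big\}$$
is bounded and contains $(1,\dots,1)$. The convex function $\sum_k\lambda_k^2g_k$ attains its maximum at a vertex $\lambda$. Since there are $K$ equations, this vertex has at most $K$ nonzero coordinates.

Relabel the nodes independently, giving a node of $V_a$ the label $k$ with probability $\lambda_kn_{ak}/N_a$. Keep the parameters. At most $K$ labels are used. The expected total gain equals $\sum_k\lambda_k^2g_k\ge\sum_kg_k$, up to a correction from the $N$ diagonal entries of size at most $N\max|w_k(a,b)|\le2N\log N$. Some outcome achieves at least the expectation. ∎

Return to $R$, with classes $S_k$, parameters $t_k$ and background $r$. Define:

* $X$, the number of pairs that share a class but not a block;
* $T$, the set of pairs outside $B\times B$ that share a class or a block;
* $\mathcal D_T=\sum_{(i,j)\in T}D(P_{ij}\|R_{ij})$.

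**Claim A.** *If $\mathcal D_T=o(M\log K)$, then $X=o(N^2)$.*

*Proof.* Call a block $V_a$ and its nodes *strong* if $V_a$ lies outside $B$ and $\theta_{aa}\ge\gamma/3$. Fix $\varepsilon>0$, and suppose that a class $S_k$ contains at least $\varepsilon N$ strong nodes. Then $t_k\le3\mu/\varepsilon^2$ by (3). By Cauchy–Schwarz, at least $\varepsilon^2N^2/K$ pairs in $S_k\times S_k$ share a strong block. So (1) gives
$$\mathcal D_T\ge\frac{\varepsilon^2N^2}{K}\cdot\frac\gamma3\Big(\log\frac{C\varepsilon^2K}{9}-1\Big)=\Omega(M\log K),$$
a contradiction.

Thus every class has fewer than $\varepsilon N$ strong nodes. By (F3), each pair counted by $X$ contains a strong node or a node of $B$. Hence $X\le2\varepsilon N^2+2N|B|$. ∎

**Claim B.** *If $\Omega(N^2)$ pairs lie in different classes, then $\mathcal D_T\le O(\mu X)+o(M)$ and $W\le2\mathcal D_T/\gamma$.*

*Proof.* By (3), $r=O(\mu)=o(\gamma)$. An entry $(i,j)\notin T$ with $i\notin B$ has $P_{ij}\le\rho\le r=R_{ij}$. Its divergence is at most $2r<\gamma/2$, so it is not wrong. This proves the bound on $W$.

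Define a planted matrix $R'$ with background $r$. Its classes are the sets $S_k\cap B$, with parameters $t_k$, and the blocks $V_a$ outside $B$, with parameters $\theta_{aa}$. Then $R'=R$ off $T$. On $T$ we have $R'=P$, except at pairs counted by $X$, where $P_{ij}\le r=R'_{ij}$. Therefore
$$\mathcal D_T-2rX\le\mathcal D(R)-\mathcal D(R')\le o(M),$$
by (3) and Lemma 6. ∎

**Proof of Theorem 1 for $K\to\infty$.** Suppose the conclusion fails. Then along a subsequence, for a fixed $\eta>0$, we have $N_e(z)\ge\eta N$. In case (ii) we also have $n_{\max}(z)\le(1-\eta)N$.

In both cases $\mathcal D_T=o(M\log K)$. In case (i) this follows from (3). In case (ii), at least $\eta N^2$ pairs lie in different classes, so Claim B gives $\mathcal D_T=O(M)$.

Claim A now gives $X=o(N^2)$. Since $N_e(z)\le N-N_a$ for every $a$, each block has at most $(1-\eta)N$ nodes. So at least $\eta N^2-X=\Omega(N^2)$ pairs lie in different classes. Claim B gives $\mathcal D_T=o(M)$ and $W=o(N^2/K)$. By Lemma 5, $N_e(z)=o(N)$, a contradiction. ∎

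## 5. The counterexample

We prove Theorem 3 using a hub joined to many dense groups. The fit must either merge these groups or explain the hub's edges by the background. It can afford a large background only by putting almost all nodes in one class.

**The model.** Let $K\to\infty$, let every block have size $s$ with $\log^5K\le s\le K$, and put $N=Ks$. The choice $s=\lceil\log^5K\rceil$ gives the size stated in the theorem. Set
$$p=\frac2{\log N},\qquad m=\lfloor(24Kp)^{1/3}\rfloor=K^{1/3+o(1)},\qquad u=ms,\qquad U=mu^2\sim24Nsp.$$
Choose $m+1$ disjoint groups of $m$ blocks each. Call one group the *hub* and the others *leaves*. Each group has $u$ nodes. Put $\theta_{aa}=p$ for every $a$, and for $a\ne b$ put
$$\theta_{ab}=\begin{cases}3/4&\text{if the two blocks lie in the same leaf,}\\ 1/8&\text{if one lies in the hub and the other in a leaf,}\\ 1/N&\text{otherwise.}\end{cases}$$
Let $Q$ consist of the pairs of the first two kinds. Then $B$ is the union of the hub and the leaves.

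The entries of $P$ have the following totals.

| Pairs of nodes | Sum of $P_{ij}$ |
|---|---|
| same block | $\sim U/24$ |
| same leaf, different blocks | $\sim3U/4$ |
| hub and leaf, in either order | $U/4$ |
| all others | $\le N=o(U)$ |

Hence $2M\sim25U/24$. This gives $K\mu\sim25p/2$ and $\mu=K^{-1+o(1)}$.

**The hypotheses hold.** (A1) is clear, and (A2) holds with $\rho=2/N$. For (A3), $|Q|\le\frac32U=o(Ns)$. For (A4), take $c=a$ and $C=1/20$. Then $\gamma\sim\frac58p$, whereas $J(p,1/N)\sim p\log2$ and $\log2>\frac58$. The values $J(p,\frac18)$ and $J(p,\frac34)$ are bounded away from zero.

**A fit with one giant class.** Define $R^0$ as follows. The hub and each leaf form separate classes with parameter $\frac12$. All nodes outside $B$ form one class with parameter $\mu$. The background is
$$r^0=\mu N/|B|=K^{-2/3+o(1)}.$$
There are $m+2\le K$ classes and at most $2N|B|$ background entries. So $R^0\in\mathcal R$ and $\sum_{i,j}R^0_{ij}=O(U)$. By (1),
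$$\mathcal D(R^0)\le\sum_{i,j}P_{ij}\log(1/R^0_{ij})+O(U).$$
Pairs within the hub or within a leaf contribute $O(U)$. Pairs with $P_{ij}=1/N$ contribute $O(N\log K)$. This leaves the within-block pairs outside $B$ and the hub–leaf pairs, so
$$\mathcal D_*\le\Big(\frac1{24}+\frac14\cdot\frac23+o(1)\Big)U\log K=\Big(\frac5{24}+o(1)\Big)U\log K.\tag{5}$$
In particular, $\mathcal D_*=O(M\log K)$.

**Fits without a giant class are worse.** Fix $\eta>0$. Suppose that $R$ satisfies (3) and that $n_{\max}(z)\le(1-\eta)N$. At least $\eta N^2$ entries are background entries, so
$$r\le3\mu/\eta=K^{-1+o(1)}.$$
Call a class *large* if it has at least $mu/\log K$ nodes, and *small* otherwise. By (3), a large class has parameter at most
$$\frac{3M\log^2K}{(mu)^2}=K^{-1/3+o(1)}.$$

We assign disjoint sets of entries to the $mu$ leaf nodes $i$, and apply the lower bound in (1).

* If $i$ is in a large class, every entry of row $i$ of $R$ is at most $K^{-1/3+o(1)}$. The $u-s$ entries of that row with $P_{ij}=\frac34$ contribute at least $(\frac34\cdot\frac13-o(1))\,u\log K$ to $\mathcal D(R)$.
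* If $i$ is in a small class, take the entries $(i,h)$ and $(h,i)$ for each hub node $h$ outside that class. These are background entries, and each such $h$ contributes at least $(2\cdot\frac18-o(1))\log K$.

At most $u\cdot mu/\log K=o(U)$ choices of a hub node and a leaf node share a small class. Summing over the leaf nodes therefore gives
$$\mathcal D(R)\ge\Big(\frac14-o(1)\Big)U\log K .$$
Since $\frac14>\frac5{24}$, this contradicts (3) and (5).

By Lemma 4, $n_{\max}(\hat z)/N\to1$ in probability. Finally, $N_e(\hat z)\ge n_{\max}(\hat z)-s$ and $s=o(N)$, so $N_e(\hat z)/N\to1$ in probability. ∎

**Remark (empty classes).** As in [2], we let $z$ range over all maps into $\{1,\dots,K\}$. Requiring all $K$ classes to be nonempty does not rescue the printed theorem. Lemma 4 holds for that smaller family with the same proof. Take $s=K$, and in $R^0$ split off $K-m-2\le|B|$ nodes outside $B$ as singleton classes with parameter $\mu$. This only raises at most $2N|B|$ entries from $\mu$ to $r^0$, so (5) and the rest of the argument are unchanged.
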